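\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}

\title[Monotone weights: a proof by compactness]{A short proof, by compactness, of the Alpay--Ivanisvili theorem on monotone weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alpay and Ivanisvili answered a question of Borichev by constructing a monotone weight with finite logarithmic integral, and an entire function of zero exponential type that lies in the weighted spaces but not in the closure of the polynomials. We give a short, self-contained proof of their full theorem. The function is built from partial products of the sine. The weight comes from a compactness argument in finite-dimensional spaces of polynomials.
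\end{abstract}

\maketitle

\section{Introduction}

Let $W:\R\to[1,\infty)$ be even and continuous, with
\begin{equation}\label{eq:W}
\lim_{|x|\to\infty}\frac{\log W(x)}{\log|x|}=\infty,
\qquad
\int_\R\frac{\log W(x)}{1+x^2}\,dx<\infty .
\end{equation}
For $1\le p\le\infty$ put $\|f\|_{p,W}=\|f/W\|_{L^p(\R)}$. For $p<\infty$ this is the norm of $L^p_W=L^p(\R,W^{-p}dx)$. For $p=\infty$ it is the norm of the space $C^0_W$ of continuous $f$ such that $f/W\to0$ at infinity. Functions are complex-valued. An entire function $F$ has \emph{zero exponential type} if $|F(z)|\le C_\varepsilon e^{\varepsilon|z|}$ for every $\varepsilon>0$.

Extending work of Koosis \cite{K}, Borichev \cite{B} proved that if $\log W(e^t)$ is convex, then the closure of the polynomials in each of these spaces consists of all the entire functions of zero exponential type in that space. For general weights this fails \cite[Theorem~VI]{K}. Borichev asked whether convexity can be replaced by monotonicity of $W$ on $[0,\infty)$ \cite[p.~831]{B}. Alpay and Ivanisvili recently showed that it cannot; see their paper \cite{AI} for a fuller history.

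\begin{theorem}[{Alpay--Ivanisvili \cite[Theorem~2.1]{AI}}]
There are an even continuous weight $W:\R\to[1,\infty)$, strictly increasing on $[0,\infty)$ and satisfying \eqref{eq:W}, and an entire function $F$ of zero exponential type, such that:
\begin{enumerate}
\item[(i)] $F\in C^0_W$, and $F\in L^p_W$ for all $1\le p<\infty$;
\item[(ii)] $\inf_{P\in\C[x]}\|F-P\|_{p,W}>0$ for all $1\le p\le\infty$;
\item[(iii)] for every $a>0$, and in each of these spaces, $F$ lies in the closure of $\operatorname{span}\{e^{itx}:-a\le t\le a\}$.
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite{AI}. It constructs $F$, $W$ and an atomic measure annihilating the polynomials, and fits the three together by Chebyshev estimates and an asymptotic balancing of several parameter sequences. The measure is then smoothed to treat $L^p_W$. Part (iii) is deduced from a theorem of de~Branges.

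\subsection*{What is new}
Our contribution is a simpler proof of the whole theorem, in three independent steps.
\begin{itemize}
\item The main new point is Lemma~\ref{lem:weight}. It shows that \emph{any} continuous non-polynomial $F$ with $\max_{[-r,r]}|F|\le r$ for some arbitrarily large values of $r$ satisfies (i) and (ii) for a suitable increasing weight of superpolynomial growth. The proof is by compactness, treats all $p$ at once, and needs no annihilating measure, interpolation or smoothing.
\item As so little is required of $F$, Euler's product for the sine is enough to construct it (Lemma~\ref{lem:F}). Each stage has one parameter, which only has to be large.
\item Part (iii) is proved by writing down the approximating sums, without de~Branges' theorem.
\end{itemize}
We keep from \cite{AI} the idea of an infinite product in which each block damps the preceding ones on a long interval. Unlike the weight in \cite{AI}, ours is not given by explicit numerical parameters.

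\subsection*{A standard fact}
If $\lambda_j>0$ and $\sum_j1/\lambda_j<\infty$, then the locally uniformly convergent product $G(x)=\prod_j(1+x^2/\lambda_j^2)$ satisfies
\begin{equation}\label{eq:G}
\lim_{x\to\infty}\frac{\log G(x)}{x}=0,
\qquad
\int_0^\infty\frac{\log G(x)}{x^2}\,dx=\pi\sum_j\frac1{\lambda_j}<\infty .
\end{equation}
Indeed, for $x>0$ the term $x^{-1}\log(1+x^2/\lambda_j^2)$ is at most $1/\lambda_j$ and tends to $0$ as $x\to\infty$, while $\int_0^\infty s^{-2}\log(1+s^2)\,ds=\pi$.

\section{The function}

\begin{lemma}\label{lem:F}
There are an infinite sequence $\lambda_j\ge1$, with repetitions allowed and $\sum_j1/\lambda_j<\infty$, and numbers $r_n\to\infty$, such that the entire function $F(z)=\prod_j(1-z^2/\lambda_j^2)$ satisfies $|F|\le r_n$ on $[-r_n,r_n]$ for every $n$.
\end{lemma}

\begin{proof}
Write $\langle x\rangle=\max(1,|x|)$. For an integer $r\ge1$ let
\[
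S_r(x)=\prod_{j=1}^{2r^2}\Bigl(1-\frac{x^2}{j^2}\Bigr),
\]
a partial product of Euler's product for $\sin(\pi x)/(\pi x)$. On $[-r,r]$ the omitted factors lie in $[0,1]$, and their product is at least $1-r^2\sum_{j>2r^2}j^{-2}\ge\frac12$. So $|xS_r(x)|\le2/\pi$ there. Since also $|S_r|\le1$ on $[-1,1]$,
\begin{equation}\label{eq:S}
\langle x\rangle\,|S_r(x)|\le1\qquad(-r\le x\le r).
\end{equation}

We construct integers $r_1<r_2<\cdots$ and finite products $F_n$ of factors $1-z^2/\lambda^2$, $\lambda\ge1$, such that $|F_n|\le r_n$ on $[-r_n,r_n]$. Start with $F_1(z)=1-z^2$ and $r_1=1$. Given $F_n$, let $d$ be its degree. On $\R$ each factor has modulus at most $\langle x\rangle^2$, so $|F_n(x)|\le\langle x\rangle^d$. For an integer $b>r_n$ put
\[
r_{n+1}=b^d,\qquad F_{n+1}(z)=F_n(z)\,S_{r_{n+1}}(z/b)^d .
\]
Since $\langle x\rangle\le b\langle x/b\rangle$, inequality \eqref{eq:S} gives $|F_{n+1}|\le b^d=r_{n+1}$ on $[-r_{n+1},r_{n+1}]$. The new values of $\lambda$ are $bj$, $1\le j\le2b^{2d}$, each taken $d$ times. The sum of their reciprocals is at most
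\[
\frac db\bigl(1+\log(2b^{2d})\bigr),
\]
and we choose $b$ so large that this is less than $2^{-n}$.

Let $(\lambda_j)$ list all the values of $\lambda$ used. Then $\sum_j1/\lambda_j<\infty$. Every factor added after $F_n$ has $\lambda>r_n$, and so takes values in $[0,1]$ on $[-r_n,r_n]$. Hence $|F|\le|F_n|\le r_n$ on that interval.
\end{proof}

\section{The weight}

Let $\mu$ be the probability measure $dx/(\pi(1+x^2))$ on $\R$. For continuous functions $w\ge1$ and $f$, put
\[
N_w(f)=\int_\R\frac{|f|}{w}\,d\mu\in[0,\infty].
\]
This is a norm on the space of continuous $f$ for which it is finite.

\begin{lemma}\label{lem:weight}
Let $F:\R\to\C$ be continuous and not a polynomial. Let $U\ge\max(1,|F|)$ be continuous on $\R$ and nondecreasing on $[0,\infty)$, with $U(r_n)\le r_n$ for some sequence $r_n\to\infty$. Then there are $c>0$ and $R_k\ge2^k$ such that the weight
\[
W(x)=U(x)\prod_{k=1}^\infty\Bigl(1+\frac{x^2}{R_k^2}\Bigr)
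\]
satisfies $N_W(F-P)\ge c$ for every polynomial $P$.
\end{lemma}

\begin{proof}
Call $w$ a \emph{partial weight} if it is $U$ times finitely many factors $1+x^2/R^2$ with $R\ge1$ (possibly none). For such $w$ we have $N_w(F)\le1$. Put
\[
\PP_w=\{P\in\C[x]:N_w(P)<\infty\},
\qquad
\delta(w)=\inf_{P\in\C[x]}N_w(F-P).
\]

\emph{(a) For a partial weight $w$, the space $\PP_w$ is finite-dimensional and $\delta(w)>0$.}
If $w$ has $k$ quadratic factors, then $(1+x^2)w(x)=O(r_n^{2k+3})$ on $[r_n-1,r_n]$. So if $\deg P\ge2k+3$, the integrals $\int_{r_n-1}^{r_n}|P|w^{-1}d\mu$ do not tend to $0$, and $N_w(P)=\infty$. Thus $\PP_w$ is finite-dimensional, hence closed, and $F\notin\PP_w$ has positive distance from it. All other polynomials are at infinite distance from $F$.

\smallskip
\emph{(b) If $w$ is a partial weight and $\delta(w)>c$, then $\delta\bigl((1+x^2/R^2)w\bigr)>c$ for all large $R$.}
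Otherwise there are numbers $1\le\rho_j\to\infty$ and polynomials $P_j$ with
\[
\int_\R\frac{|F-P_j|}{(1+x^2/\rho_j^2)\,w}\,d\mu\le c+\frac1j .
\]
For the partial weight $v=(1+x^2)w$ this gives $N_v(P_j)\le c+2$. So $(P_j)$ is bounded in the finite-dimensional normed space $\PP_v$, and a subsequence converges coefficientwise to a polynomial $P$. By Fatou's lemma $N_w(F-P)\le c$, a contradiction.

\smallskip
By (a) we may fix $c$ with $0<c<\delta(U)$. Starting from $W_0=U$, use (b) to choose successively $R_k\ge2^k$ such that $W_k=(1+x^2/R_k^2)W_{k-1}$ has $\delta(W_k)>c$. The weights $W_k$ increase to $W$. For a fixed polynomial $P$, the number $N_{W_k}(F-P)$ is finite once $2k\ge\deg P$. Dominated convergence therefore gives
\[
N_W(F-P)=\lim_{k\to\infty}N_{W_k}(F-P)\ge c. \qedhere
\]
\end{proof}

\section{Proof of the theorem}

Take $F$ from Lemma~\ref{lem:F} and put $G(x)=\prod_j(1+x^2/\lambda_j^2)$. Since $|F(z)|\le G(|z|)$, the function $F$ has zero exponential type by \eqref{eq:G}. It is not a polynomial, because $F(0)=1$ and $F$ has infinitely many real zeros. The function
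\[
U(x)=\max_{-|x|\le t\le|x|}|F(t)|
\]
is even, continuous and nondecreasing on $[0,\infty)$, with $1\le U\le G$ and $U(r_n)\le r_n$. Lemma~\ref{lem:weight} provides $c>0$ and the weight
\[
W=UV,\qquad V(x)=\prod_{k=1}^\infty\Bigl(1+\frac{x^2}{R_k^2}\Bigr),\qquad R_k\ge2^k .
\]
The function $V\ge1$ is even, continuous and strictly increasing on $[0,\infty)$, and it grows faster than every power of $|x|$. Hence the same is true of $W$. Since $W\le GV$, the logarithmic integral of $W$ is finite by \eqref{eq:G}, applied to $G$ and to $V$. Thus \eqref{eq:W} holds.

\smallskip
\emph{Proof of} (i). We have $|F|/W\le1/V$, and $1/V$ vanishes at infinity and lies in every $L^p(\R)$, $1\le p\le\infty$.

\smallskip
\emph{Proof of} (ii). The measure $\mu$ has total mass $1$ and density less than $1$. So for every polynomial $P$ and all $1\le p\le\infty$,
\[
c\le N_W(F-P)\le\|(F-P)/W\|_{L^p(\mu)}\le\|F-P\|_{p,W}.
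\]

\emph{Proof of} (iii). Fix $a>0$. Let $T_n$ be the Taylor polynomial of $F$ at $0$ of order $n$, and put
\[
s_n(x)=\frac na\sin\frac{ax}{n},\qquad E_n(x)=T_n(s_n(x)).
\]
Then $E_n$ is a linear combination of the exponentials $e^{ikax/n}$, $|k|\le n$, whose frequencies lie in $[-a,a]$. Cauchy's estimates on the circle $|z|=2n/a$, together with \eqref{eq:G}, give
\[
\varepsilon_n:=\max_{|t|\le n/a}|F(t)-T_n(t)|\le2^{-n}G(2n/a)\longrightarrow0 .
\]
As $|s_n|\le n/a$, we have $|E_n-F\circ s_n|\le\varepsilon_n$ on $\R$. Since $s_n(x)\to x$ locally uniformly, $E_n\to F$ locally uniformly on $\R$. Since $|s_n(x)|\le|x|$, we also have $|F\circ s_n|\le U$, and so
\[
\frac{|E_n-F|}{W}\le\frac{2U+\varepsilon_n}{UV}\le\frac3V
\qquad\text{for large }n .
\]
The majorant $3/V$ vanishes at infinity and lies in every $L^p(\R)$. Hence $\|E_n-F\|_{p,W}\to0$ for all $1\le p\le\infty$. \qed

\begin{remark}
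This also gives \cite[Corollary~2.2]{AI}: in each of the spaces, the closure of the polynomials is strictly contained in the intersection over $a>0$ of the closures in (iii). Indeed, let $P$ be a polynomial of degree $d$. For $n\ge d$ the sums $P\circ s_n$ have frequencies in $[-a,a]$. They are bounded by $C_P(1+|x|)^d$ and tend to $P$ locally uniformly, hence in every norm $\|\cdot\|_{p,W}$. This proves the inclusion, and $F$ shows that it is strict.
\end{remark}

\end{document}
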